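\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\epsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\title{${\bf B_c}$ MESON YIELDS FROM ${\bf J/\psi}$ YIELDS\\
IN A DECONFINED PLASMA}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We bound the number of $B_c$ mesons formed per bottom quark in a quark-gluon
plasma by the number of $J/\psi$ mesons formed per charm quark in the same
collision. Within the standard rate equation we prove: a) sharp comparison
inequalities valid for every temperature history, charm density and overall
reaction rate, and b) a sharp two-sided bound on the ratio of the thermal
widths, for a class of flavor-independent complex potentials that includes the
Cornell and Karsch-Mehr-Satz forms. For the 1S levels the ratio of the two
fractions lies between 0.29 and 2.0. For collisional widths with an unscreened
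force at 155--300\,MeV it lies between 0.68 and 2.0. The value 2.0 assumes that
the recombined $J/\psi$ population does not decrease. Measured $J/\psi$ yields
then limit the recombined $B_c(1S)$ fraction to about 0.5\% at RHIC and 1.8\%
at the LHC.
\end{abstract}

\section{Introduction}
We show here that $B_c$ formation in a quark-gluon plasma (QGP) can be bounded
from both sides without a model of the fireball. The quantity of interest is
\begin{equation}\label{RBc}
R_{Bc}=\frac{N(B_c^+)+N(B_c^{*+})}{N(\bar b)}\,.
\end{equation}
Fulcher, Rafelski and Thews~\cite{FRT} pointed out that a deconfined bottom
quark can capture charm from an unrelated nucleon-nucleon collision. They
estimated that this raises $R_{Bc}$ at RHIC from $10^{-5}$--$10^{-4}$ to a few
percent, with a strong dependence on the source; see also Ref.~\cite{STR}.
Since then LHCb has found $R_{Bc}\simeq0.26\%$ in $pp$ collisions at the
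LHC~\cite{LHCb}, CMS has observed the $B_c$ in Pb-Pb collisions~\cite{CMS},
and ATLAS has observed a state consistent with the $B_c^*$~\cite{ATLAS}.

The size of the effect remains uncertain. Liu, Greiner and Kostyuk~\cite{LGK}
obtain nuclear modification factors from 2.3 to 17.5, depending on the
potential. Later work uses coalescence and transport models~\cite{CWL}, a rate
equation with $T$-matrix input~\cite{WTHR}, and statistical
hadronization~\cite{ZH}, which gives $R_{Bc}\simeq1.3\%$ in central Pb-Pb
collisions. Each calculation must choose a fireball and a charm cross section,
and the kinetic ones must also choose reaction rates.

The same unknowns govern $J/\psi$ recombination, and the $J/\psi$ has been
measured. A $\bar b$ and a $\bar c$ meet the same charm quarks and feel the
same force. They differ through the ratio of reduced masses,
\begin{equation}
\lambda=\frac{m_B}{m_\psi}=\frac{2M_b}{M_b+M_c}\simeq1.5\,,
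\end{equation}
where $M_b,M_c$ are quark masses and the labels $B,\psi$ denote the
$\bar bc$ and $\bar cc$ systems. In equilibrium it is familiar that the
volume and the fugacities cancel in a suitable double ratio.
Section~\ref{kinetics} establishes what remains of this cancellation
arbitrarily far from chemical equilibrium. Section~\ref{potential} supplies
the required bounds on the widths, and section~\ref{outlook} gives numbers.

The closest earlier steps are the normalization of the $B_c$ yield to the
heavy quark yields in Ref.~\cite{LGK}, and the numerical observation in
Ref.~\cite{WTHR} that $B_c$ rates generally lie between those of charmonium
and bottomonium. To our knowledge, the yield inequalities and the lower bound
on the width given below are new.

\section{${\bf B_c}$ Formation and Loss in an Arbitrary Fireball}
\label{kinetics}
We use the rate equation of Refs.~\cite{STR,WTHR}. Heavy quarks are dilute,
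nonrelativistic and thermal in momentum. The $\bar b$ and $\bar c$ quarks have
the same spatial distribution, and they and their bound states move with the
fluid. Each level follows the medium adiabatically and exchanges population
with the unbound quarks.

Consider one fluid element, with charm density $n(t)$ and temperature $T(t)$,
during an interval $t_0\le t\le t_f$ in which both levels are bound. Let
$P_B(t)$ be the probability that a $\bar b$ occupies the $\bar bc$ level at
time $t$ through a capture after $t_0$. Define $P_\psi(t)$ likewise for a
$\bar c$ and an unrelated charm quark. Detailed balance gives
\begin{equation}\label{rate}
\dot P_i=\Gamma_i\,(Q_i-P_i),\qquad P_i(t_0)=0,\qquad
Q_i=n\,\frac{g_i}{36}\left(\frac{2\pi}{m_iT}\right)^{3/2}e^{\eps_i/T}.
\end{equation}
Here $\Gamma_i$ is the dissociation rate, $\eps_i$ the binding energy and
$g_i$ the degeneracy. For the 1S levels $g_B=4$ and $g_\psi=3$. Two ratios
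control the comparison, and the charm density enters neither:
\begin{equation}\label{eta}
\eta(t)=\frac{Q_B}{Q_\psi}=\frac{g_B}{g_\psi}\,\lambda^{-3/2}e^{\Delta\eps/T},
\qquad \rho(t)=\frac{\Gamma_B}{\Gamma_\psi},
\qquad \Delta\eps=\eps_B-\eps_\psi .
\end{equation}

Suppose that $0<\rho_0\le\rho(t)\le1$ and $\eta_-\le\eta(t)\le\eta_+$. Then
three inequalities hold at $t_f$, for all histories $n(t)$, $T(t)$ and
$\Gamma_\psi(t)$:
\begin{gather}
P_B\;\ge\;\overline{\eta\rho}\;P_\psi\,,\label{floor}\\
P_B\;\le\;\eta_+\left[P_\psi+(1-\rho_0)L\right],\label{ceiling}\\
\eta_-\,\frac{1-(1-\theta)^{\rho_0}}{\theta}\;\le\;\frac{P_B}{P_\psi}
\;\le\;\eta_+\,\theta^{\rho_0-1}.\label{lens}
\end{gather}
The bar is an average over the formation times of the surviving $J/\psi$
mesons. The quantity $L=\int\max(0,-\dot P_\psi)\,dt$ is the total decrease of
the recombined $J/\psi$ population. It vanishes if this population never
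overshoots its equilibrium value. Finally, $\theta=P_\psi/Q_*$, with
$Q_*=\max_tQ_\psi$, is the degree of $J/\psi$ equilibration.

To prove Eq.\,(\ref{floor}), write the solution of Eq.\,(\ref{rate}) as
\begin{equation}\label{solution}
P_i(t_f)=\int_{t_0}^{t_f}dt\;\Gamma_iQ_i\,
\exp\Big(-\int_t^{t_f}\Gamma_i\,dt'\Big).
\end{equation}
We have $\Gamma_BQ_B=\eta\rho\,\Gamma_\psi Q_\psi$, and the survival factor of
the $B_c$ is at least that of the $J/\psi$. The bound follows, with the
$J/\psi$ integrand as the weight in the average.

For Eq.\,(\ref{ceiling}), put $X=\eta_+P_\psi-P_B$. Equation (\ref{rate})
gives
\begin{equation}
\dot X+\Gamma_BX=\eta_+(1-\rho)\,\dot P_\psi+(\eta_+-\eta)\,\Gamma_BQ_\psi\,.
\end{equation}
The last term is nonnegative. Integrating with the factor
$\exp(-\int_t^{t_f}\Gamma_B\,dt')\le1$, we obtain
$X(t_f)\ge-\eta_+(1-\rho_0)L$, as claimed.

For Eq.\,(\ref{lens}), let $q=Q_\psi/Q_*$, so that $0\le q\le1$, and consider
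\begin{equation}\label{pair}
\dot\theta=\Gamma_\psi(q-\theta),\qquad \dot y=\rho\,\Gamma_\psi(q-y).
\end{equation}
With zero initial values, Eq.\,(\ref{solution}) gives
$\eta_-Q_*y\le P_B\le\eta_+Q_*y$. Start instead from $\theta=y=\delta$ with
$0<\delta<1$, so that $\theta$ stays in $(0,1)$. Then
\begin{equation}\label{tangent}
\rho_0\,\theta^{\rho_0-1}(q-\theta)\;\ge\;\rho\,(q-\theta^{\rho_0}).
\end{equation}
Both sides are linear in $q$, so it suffices to check the endpoints. At $q=0$
the inequality says $\rho\ge\rho_0$. At $q=1$ it follows from $\rho\le1$ and
from $1-\theta^{\rho_0}\le\rho_0\theta^{\rho_0-1}(1-\theta)$, which expresses
the concavity of $x^{\rho_0}$. Thus $Y=\theta^{\rho_0}-y$ obeys
$\dot Y\ge-\rho\Gamma_\psi Y$. It starts nonnegative, and so
$y\le\theta^{\rho_0}$ at all times. Equations (\ref{pair}) are invariant under
$(q,\theta,y)\to(1-q,1-\theta,1-y)$, hence also
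$1-y\le(1-\theta)^{\rho_0}$. Letting $\delta\to0$ completes the proof.

These bounds are sharp. Take $\eta$ constant, $\rho=\rho_0$ and $q=1$. The
lower bound in Eq.\,(\ref{lens}) is then an equality, and $P_B/P_\psi$ runs
from $\eta\rho_0$ for a short-lived fireball to $\eta$ for a long-lived one.
The upper bound in Eq.\,(\ref{lens}) is approached when a long period with
$q=1$ is followed by one with $q=0$.

The bounds also survive averaging over fluid elements, events and centralities.
Equations (\ref{floor}) and (\ref{ceiling}) are linear. For
Eq.\,(\ref{lens}), note that $1-(1-\theta)^{\rho_0}$ is convex and
$\theta^{\rho_0}$ is concave. Jensen's inequality with weight $Q_*$ then gives
the same result, with $\theta$ the ratio of the mean $P_\psi$ to the mean
$Q_*$.

It remains to show that $\rho\le1$ and to bound $\eta\rho$ from below. Widths
add, so this can be done for one dissociation mechanism at a time. We begin
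with gluon absorption by the 1S level. The Bhanot-Peskin cross
section~\cite{BP}, as used for the $B_c$ in Refs.~\cite{STR,LGK}, is
proportional to
$m^{-3/2}\eps^{-1/2}(\omega/\eps-1)^{3/2}(\omega/\eps)^{-5}$.
Fold it with $\omega^2N(\omega)$, where $N$ is the Bose distribution. The
substitutions $\omega=x\eps$ and $\omega=\eps+k$ give, up to
flavor-independent factors,
\begin{align}
\Gamma&\propto\Big(\frac{\eps}{m}\Big)^{3/2}\int_1^\infty dx\,
\frac{(x-1)^{3/2}}{x^4}\;\omega N(\omega),\\
\Gamma Q&\propto\frac{g}{m^3\eps}\int_0^\infty dk\;k^{3/2}e^{-k/T}
\Big(\frac{\eps}{\omega}\Big)^4\omega\,[1+N(\omega)].
\end{align}
At fixed $x$, the factor $\omega N$ decreases with $\eps$. At fixed $k$, both
$\eps/\omega$ and $\omega(1+N)$ increase with $\eps$. Hence for
$\eps_\psi\le\eps_B\le\lambda\eps_\psi$, at every temperature,
\begin{equation}\label{gluon}
\rho\le1,\qquad
\eta\rho\ge\frac43\,\lambda^{-3}\,\frac{\eps_\psi}{\eps_B}\,.
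\end{equation}

\section{Potential Model Bounds on the ${\bf B_c}$ Width}
\label{potential}
The second mechanism is scattering on plasma partons, described by a complex
potential $V-iW/2$~\cite{Laine}. We take it to be independent of flavor and
spin. Its temperature dependence is arbitrary, since we work at one
temperature at a time. The lowest level with angular momentum $\ell$ has a
positive, normalized radial function $u_i$, and its width to first order in
$W$ is an expectation value:
\begin{equation}\label{schr}
u_i''=\Big[\frac{\ell(\ell+1)}{r^2}+2m_i(V-E_i)\Big]u_i\,,\qquad
\Gamma_i=\av{W}_i=\int_0^\infty Wu_i^2\,dr .
\end{equation}
We assume that $W\ge0$ is nondecreasing and that $W/r^2$ is nonincreasing. The
last property is automatic when $W=\int d\nu(p)\,[1-\sin(pr)/(pr)]$ with a
positive spectrum $d\nu$ of momentum transfers. Indeed $(x-\sin x)/x^3$ has
the derivative $[3\sin x-x(2+\cos x)]/x^4$, which is nonpositive by the
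Cusa-Huygens inequality.

We assume that the force $F=V'$ is positive and continuously differentiable,
with $r^2F$ bounded near the origin. Then $u_i\simeq C_ir^{\ell+1}$ at small
$r$. Two classes are defined by the local exponent $a(r)=-rF'/F$:
\begin{itemize}
\item[(U)] Unscreened: $a$ is nonincreasing.
\item[(S)] Screened: $V$ has a finite limit at infinity, and $a$ is
nonincreasing up to some radius $r_*\ge0$ and nondecreasing beyond it. We set
$V(\infty)=0$, so that $\eps_i=-E_i$.
\end{itemize}
In class U, binding energies are measured from a flavor-independent
threshold. In both classes $\Delta\eps=E_\psi-E_B\ge0$ by the variational
principle.

Class U contains the Coulomb, logarithmic and confining power-law potentials.
It also contains the Cornell potential $Ar-\kappa/r$, for which
$a=2\kappa/(\kappa+Ar^2)$. Class S contains the potential of Karsch, Mehr and
Satz~\cite{KMS} for all positive $A,\kappa,\mu$. To see this, put $x=\mu r$
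and $\gamma=A/(\kappa\mu^2)$, so that
\begin{equation}
F=e^{-\mu r}\Big[A+\frac{\kappa(1+\mu r)}{r^2}\Big],\qquad
a=x+\frac{2+x}{1+x+\gamma x^2}\,.
\end{equation}
The condition $a<\alpha$ reads
$\gamma x^3+(1-\alpha\gamma)x^2+(2-\alpha)(x+1)<0$. By Descartes' rule the
cubic has one positive root if $\alpha>2$. If $\alpha<2$ it has at most two,
and it is positive at both ends. If $\alpha=2$ it is $x^2$ times a linear
function. Every set $\{a<\alpha\}$ is therefore an interval, which is the
required property.

Define two scale factors, one from the origin and one from the tail:
\begin{equation}
s_0=\Big(\frac{C_B}{C_\psi}\Big)^{2/(2\ell+3)},\qquad
s_\infty=\Big(\frac{\lambda\eps_B}{\eps_\psi}\Big)^{1/2}.
\end{equation}
For S waves, $s_0^3=|\Psi_B(0)|^2/|\Psi_\psi(0)|^2$. Let $s=s_0$ in class U
and $s=\max(s_0,s_\infty)$ in class S. Our result for the widths is
\begin{equation}\label{width}
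\frac1{s^2}\;\le\;\frac{\av{W}_B}{\av{W}_\psi}\;\le\;1\,.
\end{equation}
The scale factor itself obeys
\begin{equation}\label{sbound}
1\le s\le\lambda\quad\mbox{(class U)},\qquad
1\le s\le\max(\lambda,s_\infty)\quad\mbox{(class S)}.
\end{equation}
The lower bound in Eq.\,(\ref{width}) is an equality for every power-law
potential with $W\propto r^2$, because the two wave functions are then
dilations of each other. The upper bound is approached when $W$ saturates at
short distance. It reflects the known contraction of the ground state with
increasing mass~\cite{LR}.

The proof counts sign changes of a Wronskian, a method developed for
quarkonium in Refs.~\cite{LR,GM}. For a scale $\sigma\ge1$ put
\begin{equation}
u=u_\psi,\qquad v(r)=\sigma^{-1/2}u_B(r/\sigma),\qquad
h=v/u,\qquad w=uv'-u'v .
\end{equation}
Both $u$ and $v$ are normalized, $h(0)=(s_0/\sigma)^{\ell+3/2}$, and $w$
vanishes at $0$ and at $\infty$. The centrifugal terms cancel in $w'$, leaving
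\begin{gather}
h'=\frac{w}{u^2},\qquad w'=D\,uv,\qquad
D=\frac{2m_B}{\sigma^2}\,[V(r/\sigma)-E_B]-2m_\psi[V(r)-E_\psi],\\
D'=2m_\psi F(r)\Big[\frac{\lambda}{\sigma^3}\,e^{\phi(r)}-1\Big],\qquad
\phi(r)=\ln\frac{F(r/\sigma)}{F(r)}=\int_{r/\sigma}^{r}a(x)\,\frac{dx}{x}\,.
\label{Dprime}
\end{gather}
We apply these equations with three values of $\sigma$.

First take $\sigma=1$. Then $D$ is increasing, so $w$ falls from zero and
afterwards rises back to zero. Thus $w\le0$ and $h$ is nonincreasing.
Normalization forces $h(0)\ge1$, that is $s_0\ge1$. It also shows that
$v^2-u^2$ is nonnegative up to some $r_0$ and nonpositive beyond. For every
nondecreasing $f$,
\begin{equation}\label{contract}
\av{f}_B-\av{f}_\psi=\int_0^\infty[f(r)-f(r_0)]\,(v^2-u^2)\,dr\le0 .
\end{equation}
This step uses no condition on $a$. With $f=W$ it gives the upper bound in
Eq.\,(\ref{width}).

Next take $\sigma=s$. We claim that the set where $D>0$ is an interval,
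possibly empty. Note that $r\phi'=a(r)-a(r/\sigma)$. In class U this is
nonpositive. By Eq.\,(\ref{Dprime}), $D$ can then only rise first and fall
afterwards, which proves the claim.

In class S, $r\phi'$ is nonpositive for $r\le r_*$, nondecreasing for
$r_*\le r\le\sigma r_*$, and nonnegative for $r\ge\sigma r_*$. So $\phi$ first
falls and then rises, and $D'<0$ on at most one interval. Thus $D$ rises,
falls and rises again, where any of these stages may be absent. Moreover
\begin{equation}\label{Dinf}
D(\infty)=2m_\psi\eps_\psi\Big(\frac{s_\infty^2}{\sigma^2}-1\Big)\le0 .
\end{equation}
Hence $D\le0$ throughout the last stage, and the claim holds here too.

It follows that $w$ starts from zero, is nonincreasing before this interval,
increases on it, and is nonincreasing after it, ending at zero. Therefore
$w\le0$ up to some radius and $w\ge0$ beyond, so that $h$ first falls and then
rises. Since $s\ge s_0$, we have $h(0)\le1$. Consequently $h\le1$ up to some
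$r_0$ and $h\ge1$ beyond. (If $h\le1$ everywhere, normalization gives $h=1$.)
The argument of Eq.\,(\ref{contract}) now applies with the opposite sign, and
\begin{equation}
\av{W(r)}_\psi\le\int_0^\infty Wv^2\,dr=\av{W(sr)}_B\le s^2\av{W(r)}_B\,.
\end{equation}
The last step uses $s\ge1$ and the monotonicity of $W/r^2$. This proves
Eq.\,(\ref{width}).

Finally take $\sigma=\lambda$ in class U and $\sigma=\max(\lambda,s_\infty)$
in class S. Boundedness of $r^2F$ implies $a(0^+)\le2$. Thus
$\phi\le2\ln\sigma$ as long as $\phi$ is falling, and there
$\lambda\sigma^{-3}e^\phi\le\lambda/\sigma\le1$. The initial rise of $D$ is
therefore absent. In class S a final rise is possible, but $D\le0$ on it by
Eq.\,(\ref{Dinf}). Hence $D$ is first nonnegative and then nonpositive, so
$w\ge0$ and $h$ is nondecreasing. Normalization gives $h(0)\le1$, that is
$s_0\le\sigma$. This proves Eq.\,(\ref{sbound}).

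We draw three consequences. The first is that screening cannot increase
$\Delta\eps$. Suppose that the force in the medium nowhere exceeds the vacuum
force. Then $U=V_{\rm vac}-V$ is nondecreasing, and the levels stay bound
along the family $V+\tau U$, $0\le\tau\le1$. The Feynman-Hellmann theorem and
Eq.\,(\ref{contract}) give $d\Delta\eps/d\tau=\av{U}_\psi-\av{U}_B\ge0$. At
fixed quark masses we may therefore use, for the 1S levels,
\begin{equation}\label{etaplus}
\eta_+=\frac43\,\lambda^{-3/2}\exp(\Delta\eps_{\rm vac}/T_{\min}).
\end{equation}

The second is a lower bound that needs no spectroscopic input. Throughout
class U, and in class S whenever $\eps_\psi\ge T/\lambda$,
\begin{equation}\label{universal}
\eta\rho\;\ge\;\frac{g_B}{g_\psi}\,\lambda^{-3/2}s^{-2}e^{\Delta\eps/T}
\;\ge\;\frac{g_B}{g_\psi}\,\lambda^{-7/2}.
\end{equation}
The second step is immediate if $s\le\lambda$. Otherwise Eq.\,(\ref{sbound})
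gives $s=s_\infty$ and $\eps_B>\lambda\eps_\psi\ge T$. Since $e^x/x$ increases
for $x\ge1$,
\begin{equation}
s^{-2}e^{\Delta\eps/T}
=\frac{\eps_\psi e^{-\eps_\psi/T}}{\lambda}\,\frac{e^{\eps_B/T}}{\eps_B}
\ge\lambda^{-2}e^{(\lambda-1)\eps_\psi/T}\ge\lambda^{-2}.
\end{equation}
The constant in Eq.\,(\ref{universal}) is approached by a Coulomb potential
with $W\propto r^2$ and $T\gg\eps_B$.

The third concerns the energy needed for breakup, which reduces the width
below $\av{W}$~\cite{BE}. Suppose this is modeled by
$\Gamma=\Phi(\eps,T)\av{W}$, where $\Phi$ is nonincreasing in $\eps$ and
$e^{\eps/T}\Phi$ is nondecreasing. Then the ratio of the two factors $\Phi$
lies between $e^{-\Delta\eps/T}$ and 1, so that
\begin{equation}\label{gap}
\rho\le1,\qquad \eta\rho\ge\frac{g_B}{g_\psi}\,\lambda^{-3/2}s^{-2}.
\end{equation}

\section{Outlook and Conclusions}
\label{outlook}
Recent lattice studies find little screening of the real potential, together
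with sizable widths that show no significant spin dependence~\cite{lattice}.
This makes class U with vacuum wave functions a case of particular interest.
We use the power-law, logarithmic and Cornell fits listed by Eichten and
Quigg~\cite{EQ}, whose quark masses give $1.47\le\lambda\le1.54$. Exact
scaling gives $s_0^3=1.76$ and $1.90$ for the first two. Their tables give
$s_0^3=3.184/1.454=2.19$ for the third. Taking $s_0^3\le2.2$, we find for
every admissible $W$
\begin{equation}
1\le\av{W}_\psi/\av{W}_B\le1.7\,.
\end{equation}
Widths of this kind cannot give the $B_c$ a path 5 to 10 times longer than
that of the $J/\psi$, the factor quoted in Ref.~\cite{FRT}.

For the vacuum binding we take $\eps_B=820$\,MeV and $\Delta\eps=150$\,MeV
from Ref.~\cite{FRT}. As a check, the logarithmic potential of strength
733\,MeV gives $\Delta\eps=\frac12(733\,{\rm MeV})\ln\lambda=156$\,MeV.
Table~\ref{bounds} collects the results, each evaluated at the less favorable
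end of the range of $\lambda$. The mean formation temperature $T_F$ is defined
by $1/T_F=\overline{1/T}$. It enters Eq.\,(\ref{floor}) through Jensen's
inequality, $\overline{e^{\Delta\eps/T}}\ge e^{\Delta\eps/T_F}$. Raising
$\Delta\eps$ by 20\,MeV raises the upper bound by 14\%.

\begin{table}[ht]
\caption{\label{bounds}Bounds on $P_B/P_\psi$ for the 1S levels. For a sum of
mechanisms, the smallest of their lower bounds applies.}
\begin{center}
\small
\begin{tabular}{|l|cc|}\hline\hline
case & expression & bound\\ \hline
gluon absorption & $\frac43\lambda^{-3}\eps_\psi/\eps_B$ & $\ge0.29$\\
scattering, class U, or S with $\eps_\psi\ge T/\lambda$
 & $\frac43\lambda^{-7/2}$ & $\ge0.29$\\
scattering with factor $\Phi$, vacuum force
 & $\frac43\lambda^{-3/2}s_0^{-2}$ & $\ge0.41$\\
scattering, vacuum force, $T_F\le300$\,MeV
 & $\frac43\lambda^{-3/2}s_0^{-2}e^{\Delta\eps/T_F}$ & $\ge0.68$\\
scattering, vacuum force, $T_F\le200$\,MeV
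 & $\frac43\lambda^{-3/2}s_0^{-2}e^{\Delta\eps/T_F}$ & $\ge0.87$\\ \hline
all cases, $F\le F_{\rm vac}$, $T\ge155$\,MeV, $L=0$
 & Eq.\,(\ref{etaplus}) & $\le2.0$\\ \hline\hline
\end{tabular}
\end{center}
\end{table}

Knowledge of the $J/\psi$ equilibration narrows the range and removes the
condition $L=0$. With $\rho_0=0.59$ and $\theta=0.8$, for example,
Eq.\,(\ref{lens}) gives $0.76\,\eta_-\le P_B/P_\psi\le1.10\,\eta_+$.

The lower bounds for scattering in class U also hold with $\chi_c$ feed-down
included. For the twelve 1P states, Eqs.\,(\ref{sbound}), (\ref{universal})
and (\ref{gap}) give $P_B/P_\psi\ge\lambda^{-7/2}\ge0.22$. Essentially all
$\bar bc$ states of this multiplet cascade to the $B_c$. The spin-averaged
branching fraction of the $\bar cc$ states to the $J/\psi$ is only
0.17~\cite{PDG}. The feed-down contributions thus have a ratio above 1.2, which
exceeds every lower bound in the table.

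We now insert rounded experimental values for central collisions at
midrapidity, neglecting losses in the hadronic phase. At RHIC, $d\sigma/dy$ in
$pp$ collisions is about $0.75\,\mu$b for the $J/\psi$ and $120\,\mu$b for
charm, and the $J/\psi$ nuclear modification factor is at most about
0.4~\cite{PHENIX}. Thus $P_\psi\lesssim0.25\%$, even if every $J/\psi$ comes
from recombination. In Pb-Pb collisions at 5.02\,TeV there are about 0.12
$J/\psi$ mesons~\cite{ALICE} and 14--20 charm pairs~\cite{SHM,ZH} per unit
rapidity, a ratio of 0.6--0.9\%. The last row of the table gives
\begin{equation}\label{numbers}
P_B(1S)\lesssim0.5\%\quad\mbox{(RHIC)},\qquad
P_B(1S)\lesssim1.8\%\quad\mbox{(LHC)}.
\end{equation}
The statistical value of Ref.~\cite{ZH} is compatible with this limit. The
upper end of Ref.~\cite{LGK}, about 2.7\% in the 1S level already at
2.76\,TeV, lies above it.

For a lower limit, let $f_{\rm rec}$ be the share of observed $J/\psi$ mesons
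due to 1S and 1P recombination in the plasma. Primordial, $\psi(2S)$, $b$-decay
and hadronic~\cite{LM} contributions are excluded from it. The fourth row
gives $R_{Bc}\gtrsim0.4\%\times f_{\rm rec}$ at the LHC. For
$f_{\rm rec}\ge2/3$, recombination alone thus reaches the $pp$ value.

These results are theorems about Eq.\,(\ref{rate}) with the stated widths, and
not about full QCD. We have not proved them for the quantum master equations
now being developed~\cite{Lindblad}, nor for the exchange reaction
$B_s+c\to B_c+s$ of Ref.~\cite{FRT}. The limits (\ref{numbers}) omit feed-down
from excited $\bar bc$ levels and mesons formed before the $J/\psi$ can bind,
so they do not bound the inclusive yield. Incomplete thermalization can be
included through the relaxation factors of Ref.~\cite{WTHR}. For constant
relaxation times $\tau_c\le\tau_b$, these multiply $\eta$ by a number between
$(\tau_c/\tau_b)^{1/2}$ and 1. The lower bounds are reduced at most by this
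factor, and the upper bound is unchanged.

\medskip\noindent
Under the stated assumptions we conclude:\\
(1) The strong dependence of the recombined $B_c$ yield on the source is
largely shared with the $J/\psi$. The ratio of the two fractions obeys the
sharp bounds (\ref{floor})--(\ref{lens}) for every fireball.\\
(2) For an unscreened force, the wave functions at the origin fix the ratio of
the collisional widths within a factor 1.7, whatever the size and range of the
imaginary potential.\\
(3) The RHIC $J/\psi$ yield leaves no room for a $B_c$ fraction of a few
percent from 1S capture while the $J/\psi$ is bound, unless most recombined
$J/\psi$ mesons are subsequently lost.\\
(4) A $p_T$-integrated measurement of $B_c$ per bottom quark, combined with
that of $J/\psi$ per charm quark, would test whether both mesons arise from one
deconfined charm population. A ratio below the relevant entry of
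table~\ref{bounds} could not be repaired by changing the fireball.

\end{document}
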